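\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{qst}[thm]{Question}

\newcommand{\af}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\kp}{\kappa}
\newcommand{\ph}{\varphi}
\newcommand{\ps}{\psi}
\newcommand{\rh}{\rho}
\newcommand{\sm}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\ta}{\tau}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\JS}{{\mathcal{Z}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\cG}{{\mathcal{G}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\cR}{{\mathcal{R}}}
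\newcommand{\OT}{{\mathcal{O}}_2}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\rank}{{\mathrm{rank}}}
\newcommand{\Aut}{{\mathrm{Aut}}}
\newcommand{\dirlim}{\varinjlim}
\newcommand{\I}{\infty}

\title[Direct limits of semiprojective C*-algebras]{Jiang-Su stability
 and direct limits of semiprojective C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 46L05; Secondary 46L35, 46L55, 46L85.}

\begin{document}

\begin{abstract}
We show that the following separable unital C*-algebras
are direct limits of semiprojective C*-algebras:
\begin{itemize}
\item
Nuclear $\JS$-stable algebras which satisfy the
Universal Coefficient Theorem
and in which every compact ideal is a direct summand.
The last condition holds whenever the primitive ideal space is Hausdorff.
\item
All $\JS$-stable AH~algebras,
with no condition on ideals, real rank, or dimension growth.
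\item
Crossed products of these by Rokhlin actions of finite groups.
\end{itemize}
This answers a question of Blackadar for these classes.
The main step is to prove that
a separable unital nuclear $\JS$-stable C*-algebra
is shape equivalent to a simple one
exactly when it has no nontrivial compact ideals.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}\label{Sec:Intro}

This paper is about the following question
of Blackadar~\cite{Bl}:
is every separable C*-algebra
a direct limit of semiprojective C*-algebras?
Write $\cS$ for the class of direct limits of sequences
of separable semiprojective C*-algebras.

The usefulness of such decompositions
can be seen in the work of Osaka and Phillips~\cite{OP}.
They use semiprojectivity to turn local approximations into direct limits,
and conclude that Rokhlin actions of finite groups
preserve the AI, AT, and AD~algebras.
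As they point out,
homogeneous building blocks of dimension at least two
do not fit their framework.
They reach AH~algebras only through classification,
assuming simplicity, real rank zero, and slow dimension growth.
We show that, for algebras which absorb the Jiang-Su algebra~$\JS,$
dimension is no obstruction to membership in~$\cS,$
provided that nonnuclear building blocks are allowed.

An ideal is {\emph{compact}} if its primitive ideal space is compact.
Let $A$ be a separable unital nuclear $\JS$-stable C*-algebra.
Our main results are as follows.
\begin{itemize}
\item
$A$ is shape equivalent to a simple C*-algebra
if and only if $0$ and $A$ are its only compact ideals.
The simple algebra can then be chosen unital, nuclear, and $\JS$-stable
(Theorem~\ref{T:Simple}).
The Universal Coefficient Theorem (UCT) is not needed here.
\item
If $A$ satisfies the UCT
and every compact ideal of $A$ is a direct summand,
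then $A \in \cS$ (Theorem~\ref{T:Main}).
For example, $C (X) \otimes \JS \in \cS$
for every compact metric space~$X.$
\item
If $A$ is an AH~algebra, or just locally homogeneous,
then $A \in \cS$ (Corollary~\ref{C:AH}).
\end{itemize}
In addition, Rokhlin actions of finite groups
on unital algebras in $\cS$ have crossed products in~$\cS$
(Proposition~\ref{P:Rokhlin}).

We do not settle Blackadar's question in general.
In particular, we say nothing about $C (X)$ itself,
and we do not cover all $\JS$-stable
approximately subhomogeneous algebras.
See Question~\ref{Q:Open}.

The earlier results closest to ours are the following.
Loring and Shulman~\cite{LS} proved that cones
are direct limits of projective C*-algebras,
and Thiel~\cite{Th1} extended this to algebras of trivial shape.
Kirchberg algebras satisfying the UCT are in $\cS$
by work of Enders~\cite{En2}.
Thiel~\cite{Th2} proved that $\cS$ is closed under shape domination,
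a theorem on which we depend.
He deduced that $\cS$ contains the stabilized suspension
of any separable nuclear C*-algebra
which satisfies the UCT and has torsion free $K_0$-group.
Our Lemma~\ref{L:Stable} follows the same idea.
For unital algebras, however,
one can neither suspend nor stabilize,
and E-theory no longer determines the shape.

The model for Theorem~\ref{T:Simple}
is Goodearl's construction~\cite{Gd},
in which a direct limit is made simple
by using point evaluations in a small corner.
If the space is path connected,
this does not change the homotopy classes of the maps.
We find a substitute for paths of point evaluations
in an arbitrary nuclear C*-algebra without nontrivial compact ideals.
To move these paths into the algebra,
we use the quasicentral cutoff from Voiculescu's proof
of the homotopy invariance of quasidiagonality~\cite{Vc},
and a matrix version of excision of pure states~\cite{AAP}.
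That compact ideals are the relevant obstruction to homotopies
is suggested by Gabe's characterization~\cite{Gb}
of the nuclear C*-algebras for which E-theory can be unsuspended.

Section~\ref{Sec:Fact} gives a criterion for membership in~$\cS.$
In Section~\ref{Sec:Blocks} we apply it to the building blocks
which occur in the classification of simple C*-algebras.
Section~\ref{Sec:Deform},
which can be read independently of the first two,
contains the reduction to the simple case.
The pieces are put together in Section~\ref{Sec:Struct}.

We write $K$ for the compact operators,
$L (H)$ for the bounded operators on~$H,$
$D^+$ for $D$ with a new unit adjoined,
and $C_{\I}$ for $l^{\I} (C) / c_0 (C).$
Direct systems are indexed by the positive integers,
and their maps need not be injective.
Semiprojective algebras are separable.

\section{Direct limits and factorization up to homotopy}\label{Sec:Fact}

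Two separable C*-algebras are {\emph{shape equivalent}}
if they are the limits of direct systems $(A_n)$ and $(B_n)$
for which there are homomorphisms $A_n \to B_n \to A_{n + 1}$
making all the triangles commute up to homotopy.
(See Theorem~4.8 of~\cite{Bl}.)
We will use the following two theorems.

\begin{thm}[Thiel~\cite{Th2}]\label{T:Thiel}
A separable C*-algebra which is shape equivalent to an algebra in $\cS$
is itself in~$\cS.$
\end{thm}

\begin{thm}[Enders~\cite{En1}]\label{T:Enders}
A C*-subalgebra of finite codimension in a semiprojective C*-algebra
is semiprojective.
\end{thm}

We also use standard facts from Section~2 of~\cite{Bl}
and Chapter~14 of~\cite{Lr}.
Semiprojectivity passes to unitizations, matrix algebras,
finite direct sums, and corners of unital algebras by full projections.
Full unital free products of two finite dimensional algebras
are semiprojective.

Let $\cF$ be the universal C*-algebra generated by
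selfadjoint contractions $x_1, x_2, \ldots.$
Homomorphisms defined on $\cF$ lift along arbitrary surjections.

\begin{dfn}\label{D:Adm}
Let $r \in \cF_+.$
An {\emph{$r$-map}} is a homomorphism $\ps \colon \cF \to C$
with $\| \ps (r) \| < 1.$
Two $r$-maps are {\emph{$r$-homotopic}}
if they are homotopic through $r$-maps.
An $r$-map is {\emph{$r$-factorable}}
if it is $r$-homotopic to $\bt \circ \gm,$
where $\gm$ is an $r$-map to a semiprojective algebra $P$
and $\bt \colon P \to C$ is a homomorphism.

A homomorphism $\ph \colon H \to C$ is {\emph{admissible}}
if $\ph \circ \ps$ is $r$-factorable
for every $r \in \cF_+$ and every $r$-map $\ps \colon \cF \to H.$
\end{dfn}

\begin{lem}\label{L:Basic}
Let $r \in \cF_+.$
\begin{enumerate}
\item\label{L:Basic:1}
For $c < 1$ there are $m$ and $\dt > 0$ with the following property.
If $\ps, \ps' \colon \cF \to C$ are homomorphisms,
$\| \ps (r) \| \leq c,$
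and $\| \ps (x_i) - \ps' (x_i) \| < \dt$ for $i \leq m,$
then $\ps$ and $\ps'$ are $r$-homotopic $r$-maps.
\item\label{L:Basic:2}
Every $r$-map to $\dirlim C_n$
is $r$-homotopic to the image of an $r$-map to some~$C_n.$
\item\label{L:Basic:3}
If an $r$-map to $C_1$ becomes $r$-factorable in $\dirlim C_n,$
then it becomes $r$-factorable in some~$C_n.$
\end{enumerate}
\end{lem}

\begin{proof}
For~(\ref{L:Basic:1}),
approximate $r$ by a polynomial in $x_1, \ldots, x_m,$
and use the straight line homotopy on the generators.

For~(\ref{L:Basic:2}),
approximate the images of $x_1, \ldots, x_m$
by selfadjoint contractions from some $C_n,$
and send the other generators to zero.
By~(\ref{L:Basic:1}), we get the right $r$-homotopy class in the limit.
The image of $r$ then has norm less than $1$ at some finite stage.

For~(\ref{L:Basic:3}),
let $\bt$ and $\gm$ be as in Definition~\ref{D:Adm}.
By Theorem~3.1 of~\cite{Bl},
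$\bt$ is homotopic to a map which factors through some~$C_n.$
So it is enough to show that two $r$-maps to $C_n,$
whose images in the limit are joined by an $r$-homotopy $(\ps_t),$
become $r$-homotopic at a finite stage.
Take $m$ and $\dt$ for $c = \max_t \| \ps_t (r) \|.$
For $i \leq m,$ approximate $t \mapsto \ps_t (x_i)$ to within $\dt$
by a piecewise linear path of selfadjoint contractions
from a finite stage, with the prescribed endpoints.
For $i > m,$ use straight lines.
The resulting homotopy consists of $r$-maps in the limit,
and hence, by compactness of $[0, 1],$ at some finite stage.
\end{proof}

\begin{lem}\label{L:Perm}
Admissibility has the following properties.
\begin{enumerate}
\item\label{L:Perm:1}
A composite of homomorphisms is admissible if one of its factors is.
\item\label{L:Perm:2}
A homomorphism which is homotopic to one factoring
through a semiprojective algebra is admissible.
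\item\label{L:Perm:3}
Pointwise limits of admissible homomorphisms are admissible.
\item\label{L:Perm:4}
A homomorphism defined on $\dirlim H_n$ is admissible
if the induced map on each $H_n$ is admissible.
\end{enumerate}
\end{lem}

\begin{proof}
The first two parts hold because homomorphisms are contractive.
The other two follow from Parts (\ref{L:Basic:1}) and~(\ref{L:Basic:2})
of Lemma~\ref{L:Basic}.
\end{proof}

\begin{rmk}\label{R:System}
Let $D$ be separable.
Choose a surjection $q \colon \cF \to D$
and a strictly positive element $s$ of its kernel.
Let $S_n$ be the quotient of $\cF$
by the ideal generated by $(n s - 1)_+.$
Then $D = \dirlim S_n.$
Every $(n s)$-map factors through $S_n,$ and $q$ is an $(n s)$-map.
Therefore, if $\ph \colon D \to C$ is admissible,
each composite $S_n \to D \to C$
is homotopic to a map which factors through a semiprojective algebra.
\end{rmk}

\begin{prp}\label{P:Crit}
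For a separable C*-algebra $A,$ the following are equivalent:
\begin{enumerate}
\item\label{P:Crit:1}
$A \in \cS.$
\item\label{P:Crit:2}
$\id_A$ is admissible.
\item\label{P:Crit:3}
The diagonal map $A \to A_{\I}$ is admissible.
\end{enumerate}
\end{prp}

\begin{proof}
Lemma~\ref{L:Perm} shows that (\ref{P:Crit:1}) implies~(\ref{P:Crit:2})
and (\ref{P:Crit:2}) implies~(\ref{P:Crit:3}).
To get (\ref{P:Crit:2}) from~(\ref{P:Crit:3}),
apply Lemma~\ref{L:Basic}(\ref{L:Basic:3})
to $A_{\I} = \dirlim \prod_{k \geq n} A,$
and then project to one coordinate.

Assume~(\ref{P:Crit:2}),
and write $A = \dirlim S_n$ as in Remark~\ref{R:System}.
The quotient map $\cF \to S_{n + 1}$ is an $(n s)$-map
which becomes $(n s)$-factorable in~$A,$
and hence in some~$S_{n'}.$
So $S_n \to S_{n'}$ is homotopic to a map
which factors through a semiprojective algebra.
Repeating this, we obtain
\[
S_{n (1)} \to P_1 \to S_{n (2)} \to P_2 \to \cdots,
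\]
with each $P_k$ semiprojective
and each $S_{n (k)} \to S_{n (k + 1)}$ homotopic to the quotient map.
Thus $A$ is shape equivalent to $\dirlim P_k,$
and Theorem~\ref{T:Thiel} applies.
\end{proof}

\section{Building blocks and the Jiang-Su algebra}\label{Sec:Blocks}

We need the following facts about~$\JS.$
It has a unique tracial state, it has strict comparison,
and for every $n$ it contains a unital copy of
\[
Z_{n, n + 1} = \big\{ f \in C ([0, 1], \, M_n \otimes M_{n + 1}) \colon
  f (0) \in M_n \otimes 1, \ f (1) \in 1 \otimes M_{n + 1} \big\}.
\]
(See~\cite{Rr2}.)
If $B$ is separable, unital, and $\JS$-stable,
then by Theorem~2.2 of~\cite{TW} there are isomorphisms
\begin{equation}\label{Eq:Theta}
\theta_k \colon B \otimes \JS \to B
\qquad {\mbox{with}} \qquad
\lim_{k \to \I} \theta_k (b \otimes 1) = b
\quad {\mbox{for all $b \in B.$}}
\end{equation}
For any C*-algebra $H,$
let $\iota_H \colon H \to H \otimes \JS$ be the map $a \mapsto a \otimes 1.$

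\begin{lem}\label{L:Iota}
If $\iota_H$ is admissible,
then so is every homomorphism $\ph$
from $H$ to a separable unital $\JS$-stable C*-algebra.
\end{lem}

\begin{proof}
The map $\ph$ is the pointwise limit of
$\theta_k \circ (\ph \otimes \id_{\JS}) \circ \iota_H.$
\end{proof}

In the next three results, $X$ is a connected finite CW~complex,
$x_0$ is a vertex of $X,$ and $D = C_0 (X \setminus \{ x_0 \}).$
We use two theorems of Dadarlat and Loring~\cite{DL},
valid for every separable~$C.$
First, the natural map from
homotopy classes of asymptotic morphisms $D \to C \otimes K$
to $E (D, C) = KK (D, C)$ is bijective.
Second, for the semiprojective algebra
\[
I_k = \{ f \in C_0 ((0, 1], \, M_k) \colon f (1) \in \C \cdot 1 \},
\]
every element of $KK (I_k, C)$
is the class of a homomorphism $I_k \to C \otimes K.$

\begin{lem}\label{L:Stable}
The corner embedding $j \colon D \to D \otimes K$ is admissible.
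\end{lem}

\begin{proof}
We first find a semiprojective algebra $E$
and a homomorphism $\kp \colon E \to D \otimes K$
which is split surjective on K-theory.
Write $K_0 (D)$ and $K_1 (D)$ as finite direct sums of cyclic groups.
Taking direct sums, it suffices to treat one generator $g$ at a time,
and to find $E,$ $\kp,$ and a preimage of $g$ in $K_* (E)$
which has the same order as~$g.$

Suppose $g \in K_1 (D).$
If $g$ has infinite order, take $E = C_0 ((0, 1)).$
If $g$ has order $k,$ take $E = I_k,$
and use $K_1 (I_k) = \Z / k \Z$ and the UCT.

Suppose $g \in K_0 (D).$
Write $g = [p] - [p (x_0)]$ for a projection $p$ over $C (X).$
Set $F = \C^2$ if $g$ has infinite order,
and $F = M_k$ if $g$ has order~$k.$
Let $e \in F$ be a minimal projection.
There is a unital homomorphism $\ld_0 \colon F \to M_N (C (X)),$
for some $N,$ with $[\ld_0 (e)] - [\ld_0 (e) (x_0)] = g.$
This is clear in the first case.
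In the second, after adding a trivial projection to $p,$
the sum of $k$ copies of $p$ is a trivial bundle,
and $M_k$ acts on it.
Let $\ld_1 (a)$ be the constant function with value $\ld_0 (a) (x_0).$
Let $E$ be the kernel of the split surjection $F *_{\C} F \to F$
which is the identity on both factors.
It is semiprojective by Theorem~\ref{T:Enders},
and $\ld_0 * \ld_1$ maps it into $M_N (D).$
The difference of the classes of the two copies of $e$
is an element of $K_0 (E) \subset K_0 (F *_{\C} F)$ which is sent to~$g.$
If $F = M_k,$ then $k$ times this element is $[1] - [1] = 0.$
This completes the construction of $E$ and~$\kp.$

By the UCT for $D,$ some $\xi \in KK (D, E)$ induces a splitting
of~$\kp_*.$
Then $[\kp] \circ \xi$ induces the identity on $K_* (D),$
so is invertible in $KK (D, D)$~\cite{RS}.
Changing $\xi,$ we may assume $[\kp] \circ \xi = 1.$
Let $\kp' \colon E \otimes K \to D \otimes K$ be $\kp \otimes \id_K,$
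followed by an isomorphism coming from $K \otimes K \cong K.$
There is now an asymptotic morphism $D \to E \otimes K$
whose composite with $\kp'$ is homotopic to~$j.$
Define
\[
R = \big\{ (a, f, d) \in (E \otimes K)
    \oplus C ([0, 1], \, D \otimes K) \oplus D \colon
   f (0) = \kp' (a), \ f (1) = j (d) \big\}.
\]
Restricting the asymptotic morphism and the homotopy to integer times,
we get a homomorphism $\Gamma \colon D \to R_{\I}$
whose third component is the diagonal map.

Let $\ps \colon \cF \to D$ be an $r$-map.
Lift $\Gamma \circ \ps$ to a sequence of homomorphisms
$\ps_n \colon \cF \to R.$
For large $n,$ the map $\ps_n$ is an $r$-map,
and its third component is $r$-homotopic to $\ps$
by Lemma~\ref{L:Basic}(\ref{L:Basic:1}).
Its second component shows that $j \circ \ps$ is $r$-homotopic
to the composite of an $r$-map to $E \otimes K$ with~$\kp'.$
Since $E \otimes K = \dirlim M_n (E)$ is in $\cS,$
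this composite is $r$-factorable.
\end{proof}

The next lemma is what allows us to avoid stabilizing.
Let $j_N \colon D \to M_N (D)$ be the corner embedding.

\begin{lem}\label{L:Compress}
For every $N$ there is a homomorphism
$\mu \colon M_N (D) \to D \otimes \JS$
such that $\mu \circ j_N$ is homotopic to~$\iota_D.$
\end{lem}

\begin{proof}
Let $F^l$ be the space of homomorphisms $D \to M_l,$ based at zero.
By Theorem~6.4.2 of~\cite{DN},
the inclusion $F^l \to F^{l + 1}$
is a $2 \lfloor l / 2 \rfloor$-equivalence.
Homomorphisms $D \to D \otimes M_k$ are the same as
based maps $X \to F^k.$
Set $l = \dim (X) + 3,$
and let $e \in M_k$ be a projection of rank at least~$l.$
It follows that every homomorphism $D \to D \otimes M_k$
is homotopic to one with range in $D \otimes e M_k e,$
and that every path of homomorphisms whose endpoints have this property
can be deformed, with fixed endpoints,
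to a path of homomorphisms with this property.

Choose $n > l$ with $N l (2 n + 1) < n (n + 1),$
and regard $Z_{n, n + 1}$ as a unital subalgebra of~$\JS.$
Let $e_0 \in M_n \otimes 1$ and $e_1 \in 1 \otimes M_{n + 1}$
come from projections of rank $l$ in $M_n$ and $M_{n + 1}.$
Set $e = e_0 \vee e_1$ and $c = \rank (e) / [n (n + 1)].$
Then $c < 1 / N.$

A homomorphism $D \to D \otimes Z_{n, n + 1}$ is a path
of homomorphisms $D \to D \otimes M_n \otimes M_{n + 1}$
satisfying two boundary conditions,
and $\iota_D$ is a constant path.
Deform its initial point, inside $D \otimes M_n \otimes 1,$
to a map supported under~$e_0.$
Deform its final point, inside $D \otimes 1 \otimes M_{n + 1},$
to a map supported under~$e_1.$
In doing so, prolong the path by the tracks of these deformations.
Next, deform the path, with fixed endpoints,
to one supported under~$e.$
Finally, reparametrize it to be constant
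on $\big[ 0, \frac{1}{3} \big]$ and on $\big[ \frac{2}{3}, 1 \big].$
We get a homomorphism $\iota'$ homotopic to~$\iota_D.$

Let $y \in Z_{n, n + 1}$ be equal to $e_0$ at $0,$
to $e$ on $\big[ \frac{1}{3}, \frac{2}{3} \big],$ and to $e_1$ at $1,$
and linear in between.
Then $1 \otimes y$ acts as a unit on the range of~$\iota'.$
The elements $z = (2 y - 1)_+$ and $z' = (1 - 2 y)_+$ are orthogonal,
and the dimension function $d$ of the trace of $\JS$ satisfies
\[
(N - 1) d (z) \leq (N - 1) c < 1 - c \leq d (z').
\]
By strict comparison, the direct sum of $N - 1$ copies of $z$
is Cuntz subequivalent to~$z'.$
Set $z_0 = \big( z - \frac{1}{2} \big)_+$ and $v_1 = z_0^{1/2}.$
We obtain $v_2, \ldots, v_N \in {\overline{z' \JS}}$
such that $v_i^* v_k = \dt_{i, k} z_0$ for $1 \leq i, k \leq N.$
The polar decompositions of the $v_i$ give a homomorphism
$\nu \colon M_N \big( {\overline{z_0 \JS z_0}} \big) \to \JS$
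which is the inclusion on the upper left corner.
The range of $\iota'$ is in $D \otimes {\overline{z_0 \JS z_0}},$
so we can take
$\mu = (\id_D \otimes \nu) \circ (\iota' \otimes \id_{M_N}).$
\end{proof}

Let $C$ be a unital semiprojective C*-algebra,
and let $\eta \colon C \to M_k$ be a unital homomorphism.
For any C*-algebra $Y,$ set
\[
W (Y) = \big\{ (c, y) \in C \oplus M_k (Y^+) \colon
   y - \eta (c) \in M_k (Y) \big\}.
\]
The functor $W$ preserves homotopies and direct limits.
By Theorem~\ref{T:Enders}, it also preserves semiprojectivity.

\begin{prp}\label{P:Block}
Let $p \in W (D)$ be a full projection, and set $H = p W (D) p.$
Then $\iota_H$ is admissible.
\end{prp}

\begin{proof}
First, $\iota_D$ is admissible.
Indeed, let $\ps \colon \cF \to D$ be an $r$-map.
By Lemmas \ref{L:Stable} and~\ref{L:Basic}(\ref{L:Basic:3}),
some $j_N \circ \ps$ is $r$-factorable.
So $\iota_D \circ \ps$ is $r$-factorable by Lemma~\ref{L:Compress}.

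Write $D = \dirlim S_n$ as in Remark~\ref{R:System}.
For large $n$ there are compatible full projections $p_n \in W (S_n)$
which lift $p,$ and $H = \dirlim p_n W (S_n) p_n.$
Fix such an~$n.$
The map $S_n \to D \otimes \JS$ is homotopic to one which
factors through a semiprojective algebra~$P.$
Apply $W,$ and use the unital inclusion
$W (D \otimes \JS) \subset W (D) \otimes \JS.$
We get a homotopy of unital homomorphisms
$\Phi_t \colon W (S_n) \to W (D) \otimes \JS,$
in which $\Phi_0$ is the quotient map followed by $\iota_{W (D)},$
and $\Phi_1$ factors through a unital homomorphism
$\gm \colon W (S_n) \to W (P).$
Conjugating by a path of unitaries which starts at $1,$
we may assume $\Phi_t (p_n) = p \otimes 1$ for all~$t.$
Thus $p_n W (S_n) p_n \to H \otimes \JS$ is homotopic to a map
which factors through $\gm (p_n) W (P) \gm (p_n).$
This algebra is semiprojective because $\gm (p_n)$ is full.
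Now apply Parts (\ref{L:Perm:2}) and~(\ref{L:Perm:4})
of Lemma~\ref{L:Perm}.
\end{proof}

We can now dispose of the simple case.

\begin{prp}\label{P:Classifiable}
Let $B$ be a simple separable unital nuclear $\JS$-stable C*-algebra
which satisfies the UCT.
Then $B \in \cS.$
\end{prp}

\begin{proof}
The algebra $B$ is purely infinite or stably finite
(Theorem~4.1.10 of~\cite{Rr1}).
In the first case, it is a direct limit of Kirchberg algebras
which satisfy the UCT and have finitely generated K-theory
(Proposition~8.4.13 of~\cite{Rr1}).
These are semiprojective by~\cite{En2}.

In the second case,
the classification theorem \cite{GLN, EGLN, TWW, CETWW}
identifies $B$ with the model for its Elliott invariant
constructed in~\cite{El} and in Section~13 of Part~I of~\cite{GLN}.
(The construction is also described in~\cite{Li}.)
The model is a direct limit of algebras of the form
\[
H = \big\{ (c, f) \in C_1 \oplus Q M_N (C (X)) Q \colon
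   \eta_1 (c) = f (x_0) \big\}.
\]
Here $C_1$ is a unital one dimensional noncommutative CW~complex,
$X$ is a connected finite CW~complex,
$Q \in M_N (C (X))$ is a nonzero projection,
and $\eta_1$ is a unital homomorphism
from $C_1$ to $Q (x_0) M_N Q (x_0).$
The algebra $C_1$ is semiprojective by Theorem~6.2.2 of~\cite{ELP}.

Set $m = \rank (Q).$
We may assume that $N = l m$ for some $l$
and that $Q (x_0) = 1_m \oplus 0.$
Take $C = M_l (C_1)$ and $\eta = \id_{M_l} \otimes \eta_1$
in the definition of~$W.$
Then $p = (1_{C_1} \oplus 0, \, Q)$ is a projection in $W (D),$
and $H = p W (D) p.$
An irreducible representation of $W (D)$ either factors through $C$
or is evaluation at a point of $X \setminus \{ x_0 \},$
so $p$ is full.
By Proposition~\ref{P:Block} and Lemma~\ref{L:Iota},
the map $H \to B$ is admissible.
So $\id_B$ is admissible by Lemma~\ref{L:Perm}(\ref{L:Perm:4}),
and $B \in \cS$ by Proposition~\ref{P:Crit}.
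\end{proof}

\section{Shape equivalence with a simple C*-algebra}\label{Sec:Deform}

An ideal $I$ is compact if and only if,
whenever it is the closure of an upward directed union of ideals,
it is equal to one of them.
For separable $I,$ this happens if and only if
there are $a \in I_+$ and $\ep > 0$
such that $(a - \ep)_+$ generates $I$ as an ideal.
Indeed, such an element lies in every ideal
whose distance from $a$ is less than~$\ep.$
For the converse, take $a$ to be strictly positive in~$I.$

\begin{ntn}\label{N:Deform}
In Lemma~\ref{L:Chain}, Lemma~\ref{L:Local},
and Proposition~\ref{P:Full},
$A$ is a nonzero separable unital nuclear $\JS$-stable C*-algebra
whose only compact ideals are $0$ and~$A.$
By~\cite{ThW}, $A$ is singly generated,
so it is generated by two unitaries $u_1$ and~$u_2.$
Let $\cG$ be the full C*-algebra of the free group
on generators $g_1$ and $g_2,$
let $q \colon \cG \to A$ send $g_i$ to $u_i,$
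and let $s$ be a strictly positive element of $\ker (q).$

Homomorphisms defined on $\cG$ are unital,
and paths of homomorphisms are pointwise norm continuous.
Representations are unital, and act on nonzero separable Hilbert spaces.
We write $\pi^{\I}$ for the direct sum
of countably infinitely many copies of~$\pi,$
and use the same notation for operators and spaces.
We write $\pi_k$ for the representation $\pi \otimes \id$
of $A \otimes M_k.$
\end{ntn}

One should think of $\| \ps (s) \|$ as measuring
the failure of a homomorphism $\ps$ on $\cG$ to factor through~$A.$
We use repeatedly the fact that
a path of unitaries starting at $1$ in a quotient
lifts to a path of unitaries starting at~$1.$

\begin{lem}\label{L:Chain}
Let $\pi$ be a representation of $A$ on $H,$ and let $\ep > 0.$
There is a path of homomorphisms $\sm_t \colon \cG \to L (H^{\I})$
such that $\sm_0 = \pi^{\I} \circ q,$
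such that $\| \sm_t (s) \| < \ep$ for $t \in [0, 1],$
and such that $\sm_1$ is the composite of $q$
with a faithful representation of~$A.$
\end{lem}

\begin{proof}
Choose $\kp \in (0, 2)$ such that two homomorphisms on $\cG$
which differ by less than $\kp$ on $g_1$ and $g_2$
differ by less than $\ep$ on~$s.$
For representations of $A,$ write $\rh \approx \rh'$
if there is a unitary $U$
with $\| U \rh (u_i) U^* - \rh' (u_i) \| < \kp$ for $i = 1, 2.$
In this case, the shortest paths
from $U \rh (u_i) U^*$ to $\rh' (u_i)$ in the unitary group
define a path of homomorphisms on $\cG$
along which the image of $s$ has norm less than~$\ep.$
Let $\cR$ be the class of representations
which can be reached from $\pi^{\I}$
by finitely many steps of this kind.
It suffices to show that $\cR$ contains a faithful representation.

The class $\cR$ is closed under finite direct sums
and under $\rh \mapsto \rh^{\I}.$
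Set $I = \bigcap_{\rh \in \cR} \ker (\rh).$
We will show that $I$ is compact.
Choose $\dt > 0$ with $8 \sqrt{\dt} < \kp.$

Since $A / I$ is nuclear, there are unital completely positive maps
$A / I \to M_k \to A / I$
whose composite moves each $u_i + I$ by less than~$\dt.$
Lift the second one
to a unital completely positive map $\bt \colon M_k \to A.$
Some countable direct sum of members of $\cR$
is a faithful representation of $A / I$ of infinite multiplicity.
By the matrix version of Glimm's Lemma
(Proposition~1.7.1 of~\cite{BO}),
the first map is a pointwise limit of compressions
of this representation by isometries.
We may take each isometry to have range in finitely many summands.
So there are $\ta \in \cR,$ an isometry $V \colon \C^k \to H_{\ta},$
and $y_1, y_2 \in I$ such that
\[
\big\| \bt (V^* \ta (u_i) V) - u_i - y_i \big\| < \dt
\qquad {\mbox{for $i = 1, 2.$}}
\]

We claim that if $\rh$ is any representation of $A$
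with $\| \rh (y_i) \| \leq \dt$ for $i = 1, 2,$
then $\rh \oplus \ta^{\I} \in \cR.$
By Stinespring's Theorem, there is an isometry
$T \colon H_{\rh} \to (\C^k)^{\I}$
with $\rh (\bt (m)) = T^* m^{\I} T$ for $m \in M_k.$
The isometry $S = V^{\I} T$ satisfies
$\| S^* \ta^{\I} (u_i) S - \rh (u_i) \| < 2 \dt.$
Since $u_i$ is unitary, it follows that
\[
\| \ta^{\I} (u_i)^* S - S \rh (u_i)^* \|
 = \| \ta^{\I} (u_i) S - S \rh (u_i) \| < 2 \sqrt{\dt}.
\]
Let $c_i$ be the compression of $\ta^{\I} (u_i)$
to the range of $1 - S S^*.$
Identifying $H_{\rh}$ with the range of $S,$ we get
$\| \ta^{\I} (u_i) - \rh (u_i) \oplus c_i \| < 4 \sqrt{\dt}.$
Take infinitely many copies,
and use $(\ta^{\I})^{\I} \cong \ta^{\I}$
and $\rh \oplus \rh^{\I} \cong \rh^{\I}.$
We see that, up to unitary equivalence,
each of the pairs $( \ta^{\I} (u_i) )_{i = 1, 2}$
and $( \rh (u_i) \oplus \ta^{\I} (u_i) )_{i = 1, 2}$
is within $4 \sqrt{\dt}$
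of the pair $( \rh^{\I} (u_i) \oplus c_i^{\I} )_{i = 1, 2}.$
So $\ta^{\I} \approx \rh \oplus \ta^{\I},$ and the claim follows.

Set $y = y_1^* y_1 + y_2^* y_2 \in I.$
By the claim, every irreducible representation of $A$
which vanishes on $(y - \dt^2)_+$ vanishes on~$I.$
So $(y - \dt^2)_+$ generates $I,$ and $I$ is compact.
Since $I \subset \ker (\pi) \neq A,$ we conclude that $I = 0.$
Then $y_1 = y_2 = 0,$
and the claim applies to a faithful representation~$\rh.$
\end{proof}

\begin{lem}\label{L:Local}
Let $\pi$ be an irreducible representation of $A,$
let $X \subset \cG_+$ be finite, and let $\ep > 0.$
There are $k$ and a path of homomorphisms
$\ps_t \colon \cG \to A \otimes M_k$
such that $\ps_0 = q \otimes 1,$
such that $\| \ps_t (s) \| < \ep$ for $t \in [0, 1],$ and such that
\[
\| \pi_k (\ps_1 (x)) \| > \| q (x) \| - \ep
\qquad {\mbox{for all $x \in X.$}}
\]
\end{lem}

\begin{proof}
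Let $H$ be the space of~$\pi.$
Lemma~\ref{L:Chain} provides a path $(\sm_t)$
starting at $\pi^{\I} \circ q,$
and unit vectors $\xi_x$ in the dense subspace
$\bigcup_k H \otimes \C^k$ of $H^{\I},$ such that
\begin{equation}\label{Eq:Sigma}
\max_t \| \sm_t (s) \| < \tfrac{1}{2} \ep
\quad {\mbox{and}} \quad
\langle \sm_1 (x) \xi_x, \xi_x \rangle > \| q (x) \| - \tfrac{1}{2} \ep
\quad {\mbox{for $x \in X.$}}
\end{equation}
Set $w_i (t) = \sm_t (g_i) \sm_0 (g_i)^*,$
and let $w_{i, t}$ be the function $\ld \mapsto w_i (\ld t)$ on $[0, 1].$

We first arrange that the operators $w_i (t) - 1$
are all supported on one finite dimensional subspace.
Let $B_0$ be the separable C*-algebra generated by all $\sm_t (\cG).$
Choose an approximate identity $(h_n)$
for the compact operators on $H^{\I}$
which is quasicentral for $B_0,$
and such that $h_n = e_n h_n e_n$ for a finite rank projection $e_n$
with range in $\bigcup_k H \otimes \C^k.$
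The formula $\Theta (f \otimes b) = (f (h_n) b)_n$ defines a homomorphism
\[
\Theta \colon C ([0, 1], \, B_0) \to L (H^{\I})_{\I}.
\]
It maps $C_0 ((0, 1], \, B_0)$
into the image of $\prod_n e_n L (H^{\I}) e_n.$
Moreover, any sequence representing $\Theta (F)$
converges strongly to $F (1).$

Lift the paths $t \mapsto \Theta (w_{i, t})$
to paths of unitaries $t \mapsto \big( w_i^{(n)} (t) \big)_n$
in the set $1 + \prod_n e_n L (H^{\I}) e_n,$ starting at~$1.$
Define $\sm_t^{(n)} (g_i) = w_i^{(n)} (t) \sm_0 (g_i).$
For $x \in \cG,$ the sequence $\big( \sm_t^{(n)} (x) \big)_n$
represents the image under $\Theta$ of $\ld \mapsto \sm_{\ld t} (x),$
and the functions $t \mapsto \sm_t^{(n)} (x)$ are equicontinuous.
So the path $\big( \sm_t^{(n)} \big)$ satisfies~(\ref{Eq:Sigma})
when $n$ is large.
Replace $(\sm_t)$ by this path,
and restrict to $H_0 = H \otimes \C^k$ for large~$k.$
We now have (\ref{Eq:Sigma}), we have $\sm_0 = \pi_k \circ (q \otimes 1),$
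and there is a finite rank projection $e$ on $H_0$
such that $\xi_x \in e H_0$ and $w_i (t) - 1 \in e L (H_0) e$
for all $x,$ $i,$ and~$t.$

Next, we transfer this path to the algebra $C = A \otimes M_k.$
For $x \in X \cup \{ s \},$ choose $x'$ in the group ring
with $\| x - x' \| < \ep / 10.$
Let $l \geq 1$ bound the lengths of the words which occur.
For $j \leq l,$ let $f_j$ be the projection on the span
of the spaces $\sm_0 (g) e H_0,$ for words $g$ of length at most~$j.$
Set $f = f_l$ and $M = f L (H_0) f.$
Let $N$ be the C*-algebra of all $c \in C$
such that $\pi_k (c)$ commutes with~$f.$
By the Kadison Transitivity Theorem,
the homomorphism $\chi \colon N \to M$ given by $\chi (c) = \pi_k (c) f$
is surjective.
Let $(d_n)$ be an approximate identity for $\ker (\chi)$
which is quasicentral for~$N.$
If $h \in C_0 ((0, 1])$ and $c \in \ker (\chi),$
then $h (1 - d_n) c \to 0.$
So there is a homomorphism
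\[
\Lambda \colon C_0 ((0, 1], \, M) \to C_{\I},
\qquad
\Lambda (h \otimes \chi (c)) = \big( c \, h (1 - d_n) \big)_n.
\]
It has the following two properties.
\begin{enumerate}
\item\label{Lm:1}
If $a \in C$ and both $F$ and $\pi_k (a) F$ are in $C_0 ((0, 1], M),$
then $a \Lambda (F) = \Lambda (\pi_k (a) F).$
The same holds for multiplication on the right.
\item\label{Lm:2}
If $(c_n)$ represents $\Lambda (F),$ then $f \pi_k (c_n) f \to F (1).$
\end{enumerate}
For~(\ref{Lm:1}), it suffices to consider $F = h \otimes \chi (c),$
with $\pi_k (a) \chi (c) = \chi (c')$ for some $c' \in N.$
Then $z = a c - c'$ satisfies $\pi_k (z) f = 0.$
So $z^* z \in \ker (\chi),$ and $z h (1 - d_n) \to 0.$
Take adjoints to get the statement for right multiplication.
Property~(\ref{Lm:2}) holds because $\pi_k (d_n) f = 0.$

Define a path $\Psi_t \colon \cG \to C_{\I}$ by
$\Psi_t (g_i) = [1 + \Lambda (w_{i, t} - 1)] (u_i \otimes 1).$
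For $x \in \cG,$ set $\Delta_{x, t} (\ld) = \sm_{\ld t} (x) - \sm_0 (x).$
We claim that if $g$ is a word of length $j \leq l,$
then $\Delta_{g, t}$ has values in $f_j L (H_0) f_j$ and
\begin{equation}\label{Eq:Psi}
\Psi_t (g) = q (g) \otimes 1 + \Lambda (\Delta_{g, t}).
\end{equation}
For the generators this follows from~(\ref{Lm:1}),
and for their inverses we take adjoints.
The general case follows by induction,
using (\ref{Lm:1}) and the identity
\[
\Delta_{g g', t}
 = \sm_0 (g) \Delta_{g', t} + \Delta_{g, t} \sm_0 (g')
    + \Delta_{g, t} \Delta_{g', t}.
\]
By linearity, (\ref{Eq:Psi}) holds with any $x'$ in place of~$g.$
Since $q (s) = 0,$ we get
\[
\| \Psi_t (s) \|
 \leq \frac{\ep}{10} + \| q (s') \| + \| \Delta_{s', t} \|
 \leq \frac{\ep}{10} + \frac{\ep}{10}
     + \left( \frac{\ep}{2} + \frac{2 \ep}{10} \right)
 = \frac{9 \ep}{10}.
\]

Lift $(\Psi_t)$ to a path $\big( \ps_t^{(n)} \big)_n$
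of homomorphisms to $l^{\I} (C),$
with $\ps_0^{(n)} = q \otimes 1$ for all~$n.$
By equicontinuity, $\max_t \| \ps_t^{(n)} (s) \| < \ep$ for large~$n.$
By (\ref{Lm:2}) and Equation~(\ref{Eq:Psi}), for $x \in X$ we have
$f \pi_k \big( \ps_1^{(n)} (x') \big) f \to f \sm_1 (x') f.$
Since $\xi_x \in f H_0,$ this gives
\[
\liminf_{n \to \I} \big\| \pi_k \big( \ps_1^{(n)} (x) \big) \big\|
 \geq \| q (x) \| - \frac{\ep}{2} - \frac{2 \ep}{10}.
\]
So we can take $\ps_t = \ps_t^{(n)}$ for a sufficiently large~$n.$
\end{proof}

The deformation just constructed is effective only near~$\pi.$
The Jiang-Su algebra provides the room
to carry out finitely many such deformations at once.

\begin{prp}\label{P:Full}
Let $X \subset \cG_+$ be finite, and let $\ep > 0.$
There is a path of homomorphisms $\ps_t \colon \cG \to A$ such that:
\begin{enumerate}
\item\label{P:Full:1}
$\ps_0 = q,$ and $\| \ps_t (s) \| < \ep$ for $t \in [0, 1].$
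\item\label{P:Full:2}
$\| \ps_1 (x) \| \geq \| q (x) \|$ for all $x \in \cG.$
\item\label{P:Full:3}
$\big( \ps_1 (x) - \frac{1}{2} \big)_+$ is full in $A$
whenever $x \in X$ and $\| q (x) \| > \frac{1}{2}.$
\end{enumerate}
\end{prp}

\begin{proof}
Shrinking $X$ and $\ep,$
we may assume that $\| q (x) \| - \ep > \frac{1}{2}$ for all $x \in X.$
Apply Lemma~\ref{L:Local} to each irreducible representation of~$A.$
The spectrum of $A$ is compact,
and for $b \in A \otimes M_k$
the function $\rh \mapsto \| \rh_k (b) \|$ is lower semicontinuous on it.
So finitely many of the resulting paths,
say $\ps_t^j \colon \cG \to A \otimes M_{k (j)}$ for $1 \leq j \leq m,$
have the following property:
for every irreducible $\rh$ there is $j$ such that
$\| \rh_{k (j)} (\ps_1^j (x)) \| > \frac{1}{2}$ for all $x \in X.$

Set $C = \big[ \bigoplus_{j = 1}^m C_0 ((0, 1], \, M_{k (j)}) \big]^+.$
If $n$ is divisible by every $k (j),$
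then $C$ embeds unitally in $Z_{n, n + 1},$
using tent functions on disjoint subintervals of $(0, 1).$
So we may regard $C$ as a unital subalgebra of~$\JS.$
Define $\ph_t \colon \cG \to A \otimes C \subset A \otimes \JS$
by letting $\ph_t (x)$ have the value $\ps_{\ld t}^j (x)$
at the point $\ld$ of the $j$th cone,
and the value $q (x)$ at the common vertex.
Then $\ph_0 = q \otimes 1,$ and $\| \ph_t (s) \| < \ep$ for all~$t.$
Evaluation at the vertex gives $\| \ph_1 (x) \| \geq \| q (x) \|.$

For $x \in X$ and every irreducible representation $\rh$ of $A,$
we have $\| (\rh \otimes \id_{\JS}) (\ph_1 (x)) \| > \frac{1}{2}.$
Since $\JS$ is simple and nuclear,
every proper ideal of $A \otimes \JS$
is contained in $\ker (\rh) \otimes \JS$ for some such~$\rh.$
So $\big( \ph_1 (x) - \frac{1}{2} \big)_+$ is full.

Finally, use~(\ref{Eq:Theta}) to choose an isomorphism
$\theta \colon A \otimes \JS \to A$
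for which $\theta (u_i \otimes 1)$ is so close to $u_i$
that $q$ and $\theta \circ \ph_0$ are joined by a path
along which the image of $s$ has norm less than~$\ep.$
Follow this path by $(\theta \circ \ph_t).$
\end{proof}

\begin{thm}\label{T:Simple}
Let $A$ be a nonzero separable unital nuclear $\JS$-stable C*-algebra.
The following are equivalent:
\begin{enumerate}
\item\label{T:Simple:1}
The only compact ideals of $A$ are $0$ and~$A.$
\item\label{T:Simple:2}
$A$ is shape equivalent to
a simple separable unital nuclear $\JS$-stable C*-algebra.
\item\label{T:Simple:3}
$A$ is shape equivalent to a simple separable C*-algebra.
\end{enumerate}
\end{thm}

\begin{proof}
That (\ref{T:Simple:2}) implies~(\ref{T:Simple:3}) is trivial.

Assume that $A$ is shape equivalent to a simple algebra~$B.$
The Murray-von Neumann semigroup $V (- \otimes \OT)$
is homotopy invariant and commutes with direct limits,
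so $V (A \otimes \OT) \cong V (B \otimes \OT).$
Hence each of its nonzero elements is an order unit,
and every nonzero projection in $A \otimes \OT$ is full.
If $I$ is a nonzero compact ideal in $A,$
then $I \otimes \OT$ is a compact ideal in a purely infinite algebra,
so it is generated by a projection (Proposition~2.7 of~\cite{PR}).
Thus $I = A.$
So (\ref{T:Simple:3}) implies~(\ref{T:Simple:1}).

Assume~(\ref{T:Simple:1}), and adopt Notation~\ref{N:Deform}.
For $\dt > 0,$ let $T_{\dt}$ be the quotient of $\cG$
by the ideal generated by $(s - \dt)_+,$
and let $\| x \|_{\dt}$ be the norm of the image of $x$ in~$T_{\dt}.$
As $\dt \to 0,$ these algebras have direct limit $A,$
and $\| x \|_{\dt}$ decreases to $\| q (x) \|.$
Fix a dense sequence $(z_n)$ in~$\cG_+.$

We construct finite sets $X_k \subset \cG_+,$ numbers $\dt_k > 0,$
and endomorphisms $\af_k$ of $\cG,$
starting with $X_1 = \{ z_1 \}$ and $\dt_1 = 1.$
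Given $X_k$ and $\dt_k,$
apply Proposition~\ref{P:Full} with $X = X_k$ and $\ep = \dt_k.$
Lift the resulting path to a path $(\af_{k, t})$ of endomorphisms of $\cG$
with $\af_{k, 0} = \id_{\cG},$ and set $\af_k = \af_{k, 1}.$
Let $X_{k + 1}$ consist of the elements $z_n$
and $(\af_k \circ \cdots \circ \af_j) (z_n),$
for $n \leq k + 1$ and $j \leq k.$
Since $A$ is nuclear,
and unital completely positive maps from matrix algebras lift,
there are a matrix algebra $F_{k + 1}$
and unital completely positive maps
$\ph_{k + 1} \colon A \to F_{k + 1}$
and $\bt_{k + 1} \colon F_{k + 1} \to \cG$
such that $q \circ \bt_{k + 1} \circ \ph_{k + 1}$
moves each element of $q (X_{k + 1})$ by less than $1 / (k + 1).$
Now choose $\dt = \dt_{k + 1} < \frac{1}{2} \dt_k$ so small that:
\begin{enumerate}
\item[(a)]
$\| \af_{k, t} (s) \|_{\dt} < \dt_k$ for all $t \in [0, 1].$
\item[(b)]
The image of $\big( \af_k (x) - \frac{1}{2} \big)_+$ in $T_{\dt}$
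is full whenever $x \in X_k$ and $\| q (x) \| > \frac{1}{2}.$
\item[(c)]
$\| x \|_{\dt} < \| q (x) \| + 1 / (k + 1)$ for $x \in X_{k + 1}.$
\item[(d)]
$\| (\bt_{k + 1} \circ \ph_{k + 1} \circ q) (x) - x \|_{\dt} < 1 / (k + 1)$
for $x \in X_{k + 1}.$
\end{enumerate}
For~(a) we use compactness of $[0, 1].$
For~(b) we use the fact that a positive element $b$ in a unital algebra
is full as soon as some finite sum $\sum c_i b c_i^*$
is at distance less than $1$ from the identity.
This completes the construction.

By~(a), $\af_k$ induces a unital homomorphism
$T_{\dt_k} \to T_{\dt_{k + 1}}$
which is homotopic to the quotient map.
Let $B$ be the direct limit formed with these homomorphisms.
The direct limit formed with the quotient maps is $A,$
so $A$ and $B$ are shape equivalent.

Let $\ld_k \colon \cG \to T_{\dt_k} \to B$ be the natural map.
The sets $\ld_k (X_k)$ increase, and their union is dense in~$B_+.$
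Repeated use of Proposition~\ref{P:Full}(\ref{P:Full:2}) gives
$\| (q \circ \af_l \circ \cdots \circ \af_k) (x) \| \geq \| q (x) \|$
for $l \geq k.$
Therefore
\begin{equation}\label{Eq:Norms}
\| q (x) \| \leq \| \ld_k (x) \| \leq \| x \|_{\dt_k}
\qquad {\mbox{for all $x \in \cG.$}}
\end{equation}

We prove that $B$ is simple.
Let $b \in B_+$ have norm~$1.$
Choose $k \geq 4$ and $x \in X_k$ with $\| b - \ld_k (x) \| < \frac{1}{4}.$
By (c) and~(\ref{Eq:Norms}),
$\| q (x) \| > \frac{3}{4} - \frac{1}{k} \geq \frac{1}{2}.$
By~(b), the element $\big( \ld_k (x) - \frac{1}{2} \big)_+$ is full in~$B.$
It lies in the ideal generated by $b,$ so $b$ is full.

We prove that $B$ is nuclear.
By~(\ref{Eq:Norms}), the formula $\ld_k (x) \mapsto q (x)$
defines a homomorphism $\ld_k (\cG) \to A.$
By the Arveson Extension Theorem,
its composite with $\ph_k$ extends to
a unital completely positive map $\ph_k' \colon B \to F_k.$
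By~(d), the map $\ld_k \circ \bt_k \circ \ph_k'$
moves each element of $\ld_k (X_k)$ by less than $1 / k.$
So these maps converge pointwise to~$\id_B.$

Finally, tensor both direct systems with~$\JS.$
We find that $A \cong A \otimes \JS$ is shape equivalent
to $B \otimes \JS,$
which has all the properties required in~(\ref{T:Simple:2}).
\end{proof}

\section{Structure theorems and crossed products}\label{Sec:Struct}

Let $\cC$ be the class of separable unital nuclear C*-algebras
which satisfy the UCT
and in which every compact ideal is a direct summand.
The last condition is automatic when the primitive ideal space
is Hausdorff, since compact open sets are then closed.
In particular, $\cC$ contains all finite direct sums of algebras
$p M_n (C (X)) p,$ with $X$ compact and metrizable.
If $H \in \cC$ then $H \otimes \JS \in \cC,$
because $I \mapsto I \otimes \JS$ is an isomorphism of ideal lattices
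and $\JS$ is KK-equivalent to~$\C.$

\begin{thm}\label{T:Main}
Every $\JS$-stable algebra in $\cC$
is a direct limit of semiprojective C*-algebras.
\end{thm}

\begin{proof}
Let $A \in \cC$ be $\JS$-stable and nonzero.
Suppose first that its only compact ideals are $0$ and~$A.$
Let $B$ be a simple algebra
as in Theorem~\ref{T:Simple}(\ref{T:Simple:2}).
Shape equivalent separable C*-algebras are isomorphic
in the homotopy category of asymptotic morphisms~\cite{Dd},
and hence in E-theory.
Since $A$ and $B$ are nuclear, they are KK-equivalent.
So $B$ satisfies the UCT.
By Proposition~\ref{P:Classifiable} and Theorem~\ref{T:Thiel},
$A \in \cS.$

In general, the central projections of $A$
form a countable Boolean algebra.
For an ultrafilter $\om$ in it,
choose a decreasing cofinal sequence $(z_n)$ in $\om,$
and set $A_{\om} = \dirlim z_n A.$
This is a nonzero quotient of $A,$
so it is nuclear and $\JS$-stable~\cite{TW}.
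It satisfies the UCT,
which for nuclear algebras
passes to direct summands and direct limits~\cite{RS}.

Let $I$ be a compact ideal in~$A_{\om}.$
Choose $a \in I_+$ and $\ep > 0$ such that $(a - \ep)_+$ generates~$I.$
For large $n,$ there are a positive lift $b \in z_n A$ of $a$
and finitely many $c_i \in z_n A$ such that
\[
\Big\| b - \sum_i c_i (b - \ep)_+ c_i^* \Big\| < \tfrac{1}{2} \ep.
\]
So the ideal $J$ generated by $(b - \ep)_+$
contains $b' = \big( b - \frac{1}{2} \ep \big)_+.$
Since $\big( b' - \frac{1}{2} \ep \big)_+ = (b - \ep)_+,$
it is compact.
Thus $J = z A$ for a central projection~$z.$
One of $z$ and $1 - z$ is in $\om,$ and $I$ is the image of $J,$
so $I = A_{\om}$ or $I = 0.$
By the first paragraph, $A_{\om} \in \cS.$

Now let $\ps \colon \cF \to A$ be an $r$-map.
By Proposition~\ref{P:Crit} and Lemma~\ref{L:Basic}(\ref{L:Basic:3}),
every ultrafilter contains a projection $z$
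such that $z \ps \colon \cF \to z A$ is $r$-factorable.
This property passes to smaller central projections.
Since the space of ultrafilters is compact,
$1$ is a finite sum of orthogonal central projections with this property.
Taking the direct sum of the factorizations and of the homotopies,
we see that $\ps$ is $r$-factorable.
So $A \in \cS$ by Proposition~\ref{P:Crit}.
\end{proof}

\begin{cor}\label{C:AH}
Let $A$ be a separable unital $\JS$-stable C*-algebra.
Suppose that $A$ is a direct limit of algebras in $\cC,$
or that every finite subset of $A$ can be approximated arbitrarily well
by elements of a C*-subalgebra which belongs to~$\cC.$
Then $A \in \cS.$
In particular, $\cS$ contains:
\begin{enumerate}
\item
Every unital $\JS$-stable AH~algebra,
and every separable unital $\JS$-stable locally homogeneous algebra.
\item
$H \otimes \JS$ for every unital AH~algebra $H,$
and so $C (X) \otimes \JS$ for every compact metric space~$X.$
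\item
Every separable unital nuclear $\JS$-stable C*-algebra
which satisfies the UCT and has Hausdorff primitive ideal space.
\end{enumerate}
\end{cor}

\begin{proof}
For $H \in \cC,$ Theorem~\ref{T:Main} gives $H \otimes \JS \in \cS,$
so $\iota_H$ is admissible.
By Lemma~\ref{L:Iota}, every homomorphism $H \to A$ is admissible.
Under either hypothesis, Lemma~\ref{L:Basic} shows that
every $r$-map to $A$ is $r$-homotopic
to the image of an $r$-map to some $H \in \cC.$
So $\id_A$ is admissible.
\end{proof}

Recall (see~\cite{OP}) that an action $\af \colon G \to \Aut (A)$
of a finite group on a separable unital C*-algebra
has the {\emph{Rokhlin property}}
if there are projections $e_g \in A_{\I} \cap A',$ for $g \in G,$
with $\sum_{g \in G} e_g = 1$ and $\af_g (e_h) = e_{g h}.$
The factorization in the next proof is the local approximation of~\cite{OP},
in the form given to it by Barlak and Szab\'{o}~\cite{BS}.

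\begin{prp}\label{P:Rokhlin}
Let $A \in \cS$ be unital, let $G$ be a finite group,
and suppose that $\af \colon G \to \Aut (A)$ has the Rokhlin property.
Then $C^* (G, A, \af) \in \cS.$
In particular, this applies to all the algebras in Corollary~\ref{C:AH}.
\end{prp}

\begin{proof}
Let $G$ act on $C (G)$ by translation, and let $n$ be the order of~$G.$
The projections $e_g$ give an equivariant homomorphism
$C (G) \otimes A \to A_{\I}$
which extends the diagonal map on~$A.$
Taking crossed products, we see that the diagonal map
$C^* (G, A, \af) \to C^* (G, A, \af)_{\I}$ factors through
$C^* (G, \, C (G) \otimes A) \cong M_n (A).$
Since $M_n (A) \in \cS,$ this map is admissible.
Apply Proposition~\ref{P:Crit}.
\end{proof}

Corollary~\ref{C:AH} allows many compact ideals
which are not direct summands,
as one sees already for AF~algebras.
It does not allow them in the building blocks,
and in subhomogeneous algebras they are common.

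\begin{qst}\label{Q:Open}
Let $H$ be a separable unital subhomogeneous C*-algebra.
Is $H \otimes \JS$ a direct limit of semiprojective C*-algebras?
\end{qst}

\end{document}
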